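\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prop*}{Proposition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\I{\mathcal{I}}
\def\half{\frac{1}{2}}
\def\thalf{\tfrac{1}{2}}

\title{Extreme Values of Opposite Signs of Hardy's $Z$-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z(t)$ be Hardy's function, and fix $\half\leq\beta<1$ and $\epsilon>0$. We show that for all large $T$ and for each choice of sign,
\[
\max_{T^{\beta}\leq t\leq T}\pm Z(t)\geq\exp\left(\left(\sqrt{2(1-\beta)}-\epsilon\right)\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right).
\]
This equals the bound of de la Bret\`eche and Tenenbaum for $|\zeta(\half+it)|$ on the same interval. The case $\beta=\half$ doubles the constant in Mahatab's lower bound for the largest values of $\pm Z(t)$ up to height $T$. Moreover, the two extreme values are found within $O(1/\log T)$ of each other. We also double the known constant for the interval $[T,2T]$.
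\end{abstract}

\maketitle

\section{Introduction}
The Riemann zeta function $\zeta(s)=\sum_{n\geq1}n^{-s}$ extends meromorphically from the half-plane $\Re(s)>1$ to $\C$, where it satisfies
\[
\zeta(s)=\chi(s)\zeta(1-s),\qquad \chi(s)=\pi^{s-\half}\frac{\Gamma\big(\half(1-s)\big)}{\Gamma\big(\half s\big)}.
\]
It follows that Hardy's function
\[
Z(t):=\zeta\left(\thalf+it\right)\chi^{-\half}\left(\thalf+it\right)
\]
is real for real $t$, with $|Z(t)|=|\zeta(\half+it)|$. Each sign change of $Z(t)$ gives a zero of $\zeta(s)$ on the critical line. We refer to \cite{iv,tit} for the classical theory. Below, $\log_k$ is the $k$-fold iterated logarithm, and
\[
Z^{\pm}(t):=\max(0,\pm Z(t)),\qquad \LL(T):=\exp\left(\sqrt{\frac{\log T\log_3T}{\log_2T}}\right).
\]

Large values of $|Z(t)|$ can be produced by the resonance method, with which Soundararajan \cite{So} obtained
\begin{equation}\label{eq:sound}
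\max_{T\leq t\leq 2T}|Z(t)|\geq\exp\left((1+o(1))\sqrt{\frac{\log T}{\log_2T}}\right).
\end{equation}
On longer intervals, Bondarenko and Seip \cite{BS1,BS2} reached a power of $\LL(T)$. De la Bret\`eche and Tenenbaum \cite{dlb} then raised the exponent, proving for fixed $0\leq\beta<1$ that
\begin{equation}\label{eq:dlb}
\max_{T^\beta\leq t\leq T}|Z(t)|\geq\LL(T)^{\sqrt{2(1-\beta)}+o(1)}.
\end{equation}

These results leave the sign of the large values undetermined. Mahatab \cite{Ma} bounded the first moment of $Z(t)$ twisted by the resonator of \cite{BS1}, and deduced for both signs that
\begin{equation}\label{eq:mahatab}
\max_{T^{3/4}\leq t\leq T}Z^\pm(t)\gg\LL(T)^{\half-\epsilon}.
\end{equation}
He also stated the analogue of (\ref{eq:sound}) for $Z^\pm(t)$ with the constant $\half-\epsilon$. Hossain, Mahatab and Vatwani \cite{HMV} recently proved the latter bound, with the same constant, for all functions of degree one in the Selberg class. In \cite{Ma}, the constants $1$ and $\sqrt2$ are proposed as targets for (\ref{eq:mahatab}), subject to further estimates for the resonator.

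In this article we show that (\ref{eq:dlb}) holds for each sign separately whenever $\beta\geq\half$, and that both signs occur in one very short interval.

\begin{thm}\label{thm:main1}
Let $\half\leq\beta<1$ and $\epsilon>0$. There is a constant $C=C(\beta,\epsilon)$ such that for every sufficiently large $T$ there are $t_+,t_-\in[T^\beta,T]$ with $|t_+-t_-|\leq C/\log T$ and
\begin{align*}
&\text{(A)}\qquad Z^+(t_+)\geq\LL(T)^{\sqrt{2(1-\beta)}-\epsilon},\\
&\text{(B)}\qquad Z^-(t_-)\geq\LL(T)^{\sqrt{2(1-\beta)}-\epsilon}.
\end{align*}
\end{thm}

On $[T^{3/4},T]$ this replaces the constant $\half$ in (\ref{eq:mahatab}) by $1/\sqrt2$. For $\beta=\half$ it gives
\[
\max_{\sqrt T\leq t\leq T}Z^\pm(t)\geq\exp\left((1-\epsilon)\sqrt{\frac{\log T\log_3T}{\log_2T}}\right).
\]

In place of the first moment of $Z(t)$, we use the correlation between two nearby values. This way of detecting sign changes goes back to Atkinson \cite{At}. We need it in the following quantitative form.

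\begin{prop*}
Let $\nu$ be a finite positive measure on a compact set $E\subset\R^2$, and suppose that
\[
\mathcal A:=-\int_E Z(t+u)Z(t-u)\,d\nu(t,u)>0.
\]
Put $\mathcal B:=\int_E\big(Z(t+u)^2+Z(t-u)^2\big)\,d\nu(t,u)$. Then for some $(t,u)\in E$ the numbers $Z(t+u)$ and $Z(t-u)$ have opposite signs, and both have modulus at least $\mathcal A/\sqrt{\nu(E)\mathcal B}$.
\end{prop*}
\begin{proof}
Let $V$ be the maximum on $E$ of the continuous function
\[
\min\big(Z^+(t+u),Z^-(t-u)\big)+\min\big(Z^-(t+u),Z^+(t-u)\big).
\]
At most one of the two terms is non-zero at any point. On $E$ we have
\[
-Z(t+u)Z(t-u)\leq V\big(Z(t+u)^2+Z(t-u)^2\big)^{1/2}.
\]
Integrating and applying the Cauchy--Schwarz inequality gives $\mathcal A\leq V\sqrt{\nu(E)\mathcal B}$.
\end{proof}

The frequencies of a long resonator are too closely spaced for us to evaluate $\mathcal A$ asymptotically. Instead, we construct a non-negative kernel in $u$ for which the average of $-Z(t+u)Z(t-u)$ is, up to $O(1)$, a cosine polynomial $W(t)$ with \emph{non-negative} and slowly varying coefficients. The coefficients become non-negative only after the terms $(m/n)^{it}$ are grouped by the reduced fraction $m/n$. The off-diagonal terms can then be discarded. A related interplay between positivity and the functional equation appears in Heath-Brown's estimate for double zeta sums \cite{HB}, which builds on work of Jutila.

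We have not been able to extend Theorem~\ref{thm:main1} to $\beta<\half$, so the constant $\sqrt2$ remains open. The difficulty is that $W(t)$ has size about $T^{1/2}$ near the origin. This restricts our resonator to fewer than $T^{1/2}$ terms.

With a different resonator, the same polynomial $W(t)$ gives (\ref{eq:sound}) for both signs.

\begin{thm}\label{thm:main2}
Let $\epsilon>0$. There is a constant $C=C(\epsilon)$ such that for every sufficiently large $T$ there are $t_+,t_-\in[T,2T]$ with $|t_+-t_-|\leq C/\log T$ and
\begin{align*}
&\text{(A)}\qquad Z^+(t_+)\geq\exp\left((1-\epsilon)\sqrt{\frac{\log T}{\log_2T}}\right),\\
&\text{(B)}\qquad Z^-(t_-)\geq\exp\left((1-\epsilon)\sqrt{\frac{\log T}{\log_2T}}\right).
\end{align*}
\end{thm}

In both theorems $Z(t)$ has a zero of odd order between $t_+$ and $t_-$. Thus, unconditionally, these extreme values occur within $O(1/\log T)$ of a critical zero, on both sides of it. Under the Generalised Riemann Hypothesis, S.~Hardy \cite{Ha} has studied large values at a prescribed and smaller distance from a zero, on the scale of (\ref{eq:sound}). Our method does not allow the distance to be prescribed.

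Section~\ref{sec:resonator} defines the resonator and a weight adapted to slowly varying coefficients. Section~\ref{sec:hardy} constructs $W(t)$. The theorems are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}.

\section{The Resonator and The Weight}\label{sec:resonator}
Throughout, $M\geq100$ is a fixed integer, $T$ is sufficiently large, and
\[
\delta:=\frac2M,\qquad L:=\log T,\qquad X:=T^{1+2\delta},\qquad U:=T^{\delta/4}.
\]
Implied constants may depend on $\delta$ and $\beta$. The symbol $\sum^*_{a,b}$ denotes a sum over ordered pairs of coprime positive integers.

For $t>0$ and $\xi\in\R$, define
\[
w(t):=t^{-\delta}e^{-tL^2/T},\qquad \widehat w(\xi):=\int_0^\infty w(t)\cos(\xi t)\,dt.
\]
We use this weight because its cosine transform stays non-negative when $w$ is multiplied by a slowly varying function. The proof is P\'olya's convexity argument \cite{Po}.

\begin{lem}\label{lem:polya}
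Fix $B\geq0$. Let $g\in C^2(\R)$ be bounded, with $g\geq L/10$ and $|g'|,|g''|\leq B$. If $T$ is large in terms of $B$ and $\delta$, then
\[
\int_0^\infty g(\log t)w(t)\cos(\xi t)\,dt\geq0\qquad\text{for all }\xi\in\R.
\]
In particular, $\widehat w(\xi)\geq0$.
\end{lem}
\begin{proof}
Put $F(t)=g(\log t)w(t)$ and $v=\delta+tL^2/T$. Since $tw'/w=-v$ and $t^2w''/w=v^2+\delta$, we have
\[
\frac{t^2F''(t)}{w(t)}=(v^2+\delta)g-2vg'+g''-g'\geq(v^2+\delta)\frac{L}{10}-(v^2+3)B\geq0.
\]
The functions $F$ and $F'$ decay exponentially, so $F(t)=\int_t^\infty(x-t)F''(x)\,dx$. As $F$ is integrable and $F''\geq0$, Fubini's theorem gives, for $\xi\neq0$,
\[
\int_0^\infty F(t)\cos(\xi t)\,dt=\int_0^\infty F''(x)\frac{1-\cos(\xi x)}{\xi^2}\,dx\geq0.
\]
The case $\xi=0$ is clear. For the last assertion take $g=L$.
\end{proof}

The arithmetic input is the following estimate for G\'al sums.

\begin{lem}[Th\'eor\`eme 1.1 of \cite{dlb}]\label{lem:gal}
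As $N\to\infty$,
\[
\sup_{|\M|=N}\frac1N\sum_{m,n\in\M}\sqrt{\frac{(m,n)}{[m,n]}}=\LL(N)^{2\sqrt2+o(1)},
\]
where $\M$ runs over the sets of $N$ positive integers.
\end{lem}

Let $\half\leq\beta<1$, assume that $7\delta<1-\beta$, and set $N=\lfloor T^{1-\beta-7\delta}\rfloor$. Choose a set $\M$ of $N$ positive integers that attains at least half of the supremum in Lemma~\ref{lem:gal}. For $m,n\in\M$, put
\[
G(m,n):=\begin{cases}\sqrt{(m,n)/[m,n]}&\text{if }[m,n]/(m,n)\leq X,\\ 0&\text{otherwise}.\end{cases}
\]
Let $\lambda$ be the largest eigenvalue of the symmetric matrix $G$. The truncation lowers each row sum by at most $NX^{-1/2}\leq1$. Testing $G$ on a constant vector therefore gives
\begin{equation}\label{eq:lambda}
\lambda\geq\LL(N)^{2\sqrt2+o(1)}=\LL(T)^{2\sqrt{2(1-\beta-7\delta)}+o(1)}.
\end{equation}
Since the entries of $G$ are non-negative, $\lambda$ has an eigenvector $(r(m))_{m\in\M}$ with $r(m)\geq0$ and $\sum r(m)^2=1$. Our resonator is
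\[
R(t):=\sum_{m\in\M}r(m)m^{-it}.
\]
It satisfies $|R(t)|^2\leq N$. Define
\begin{align*}
I&:=\int_0^\infty|R(t)|^2w(t)\,dt=\sum_{m,n\in\M}r(m)r(n)\,\widehat w\left(\log\frac mn\right),\\
J&:=\sideset{}{^*}\sum_{ab\leq X}\frac1{\sqrt{ab}}\sum_{m,n\in\M}r(m)r(n)\,\widehat w\left(\log\frac{am}{bn}\right).
\end{align*}
As in \cite{AMM}, we compare these two quantities by positivity without evaluating either. Non-negative eigenvectors are used in the same way in coding theory \cite{NS}.

\begin{prop}\label{prop:1}
We have $J\geq\lambda I$ and $I\geq T^{1-2\delta}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:polya}, every term of $I$ and $J$ is non-negative. The diagonal terms give
\[
I\geq\widehat w(0)=\Gamma(1-\delta)(T/L^2)^{1-\delta}\geq T^{1-2\delta}.
\]
In $J$, keep only the terms for which $h=am/b$ lies in $\M$. Each pair $h,m\in\M$ determines the coprime pair $a,b$, and $ab=[h,m]/(h,m)$. Hence
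\[
J\geq\sum_{h,n\in\M}r(n)\,\widehat w\left(\log\frac hn\right)\sum_{m\in\M}G(h,m)r(m)=\lambda I.\qedhere
\]
\end{proof}

\section{Hardy's Function at Two Nearby Points}\label{sec:hardy}
This section does not depend on $\beta$ or on the resonator. Fix a smooth, even function $\rho\geq0$ that is supported in $[-\delta,\delta]$, has integral $1$, and has a non-negative Fourier transform. The convolution of a suitable even bump function with itself will do. Put
\[
H(s):=\int_\R\rho(y/L)e^{sy}\,dy,\qquad \kappa(u):=\frac{H(iu)}{2\pi}\geq0.
\]
The function $H$ is even and entire, and $H(0)=L$. Integration by parts gives
\begin{equation}\label{eq:H}
H(\sigma+iu)\ll_j LT^{\delta|\sigma|}(1+L|u|)^{-j}\qquad(j\geq0).
\end{equation}
In particular,
\begin{equation}\label{eq:kappa}
\int_\R\kappa(u)\,du\ll1,\qquad \int_{|u|>A/L}\kappa(u)\,du\ll\frac1A\quad(A\geq1).
\end{equation}
For $t,Y>0$, write $\tau=t/(2\pi)$ and
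\[
S(t,Y):=\sum_{m,n\geq1}\frac{(m/n)^{it}}{\sqrt{mn}}\,\rho\left(\frac{\log(mn/Y)}{L}\right).
\]
This sum is finite, and it vanishes when $Y\leq T^{-\delta}$. The first formula below is a variant of the convolution formulas in \cite{BS2,dlb}. The second is a smoothed approximate functional equation.

\begin{lem}\label{lem:conv}
Uniformly for $T^\delta\leq t\leq T$ and $0<Y\leq T^2$,
\begin{align}
S(t,Y)&=\int_{-U}^UZ(t+u)Z(t-u)\cos\left(u\log\frac Y\tau\right)\kappa(u)\,du+O(1),\label{eq:conv}\\
Z(t)^2&=\frac2L\int_{-2L}^0S(t,\tau e^y)\,dy+O(1).\label{eq:afe}
\end{align}
\end{lem}
\begin{proof}
The function $Z(z)$ is holomorphic for $\Re(z)>0$. Put
\[
D(s)=\zeta\left(\thalf+it+s\right)\zeta\left(\thalf-it+s\right),\qquad \Xi(s)=Z(t-is)Z(t+is).
\]
Then $\Xi$ is even, and the functional equation gives
\[
\Xi(s)=D(s)\,\chi^{\half}\left(\thalf+it-s\right)\chi^{-\half}\left(\thalf+it+s\right).
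\]
Consider the rectangle $0\leq\Re(s)\leq1$, $|\Im(s)|\leq U$, and note that $U\leq t^{1/4}$. In this rectangle $D$ is holomorphic, and $D(s)\ll t^{1/2}$ by the standard bounds for $\zeta$. By Stirling's formula,
\[
\frac{\chi'}{\chi}\left(\thalf+it+z\right)=-\log\tau+O\left(\frac{1+|z|}{t}\right)\qquad(|\Re(z)|\leq1,\ |\Im(z)|\leq U).
\]
Integrating this from $-s$ to $s$, we find that in the rectangle
\begin{equation}\label{eq:Xi}
\Xi(s)=\tau^sD(s)\big(1+O(t^{-1/2})\big)=\tau^sD(s)+O\big(\tau^{\Re(s)}\big).
\end{equation}

Mellin inversion gives
\begin{equation}\label{eq:mellin}
S(t,Y)=\frac1{2\pi i}\int_{(1)}D(s)Y^sH(s)\,ds.
\end{equation}
Truncate the integral at $|\Im(s)|=U$ and move the remaining segment to $\Re(s)=0$. By (\ref{eq:H}) with $j$ large, the tails and the horizontal segments contribute $O(T^{-1})$. From (\ref{eq:Xi}) and (\ref{eq:kappa}) we obtain
\[
S(t,Y)=\int_{-U}^U\Xi(iu)(Y/\tau)^{iu}\kappa(u)\,du+O(1).
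\]
Both $\Xi(iu)=Z(t+u)Z(t-u)$ and $\kappa(u)$ are even in $u$, so (\ref{eq:conv}) follows.

Next, integrate $\Xi(s)H(s)/s$ around the rectangle with vertices $\pm1/L\pm iU$. The horizontal sides are negligible, and the two vertical sides contribute equally because $\Xi H$ is even. Hence
\[
LZ(t)^2=\frac{2}{2\pi i}\int_{1/L-iU}^{1/L+iU}\Xi(s)H(s)\frac{ds}s+O(T^{-1}).
\]
By (\ref{eq:Xi}) and (\ref{eq:H}), replacing $\Xi(s)$ by $\tau^sD(s)$ costs $O(L)$. We then return to the full line $\Re(s)=1$, again with a negligible error. Writing $\tau^s/s=\int_{-\infty}^0(\tau e^y)^s\,dy$ and using (\ref{eq:mellin}), we get
\[
LZ(t)^2=2\int_{-\infty}^0S(t,\tau e^y)\,dy+O(L).
\]
The integrand vanishes for $y\leq-2L$, which proves (\ref{eq:afe}).
\end{proof}

The next lemma is the main step. In (\ref{eq:W}), both the kernel and the coefficients of $W$ are non-negative, despite the minus sign.

\begin{lem}\label{lem:W}
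There are real functions $c(n,t)$ and $c_0(n,t)$, defined for integers $n\geq1$ and smooth in $t>0$, with the following properties.
\begin{enumerate}
\item[(i)] If $n\leq X$, then for all $t>0$ we have $L/3\leq c(n,t)\ll L$ and $0\leq c_0(n,t)\leq3L$. For $j\geq1$, the $j$-th derivatives of both functions with respect to $\log t$ are $O_j(1)$.
\item[(ii)] If $n>X$, then $c_0(n,t)=0$, while $c(n,t)$ is independent of $t$ and satisfies $0\leq c(n,t)\ll L$. It vanishes for $n>T^{1+4\delta}$.
\item[(iii)] For $T^\delta\leq t\leq T$, the sums
\[
W(t):=\sideset{}{^*}\sum_{a,b}\frac{c(ab,t)}{\sqrt{ab}}\left(\frac ab\right)^{it},\qquad
W_0(t):=\sideset{}{^*}\sum_{a,b}\frac{c_0(ab,t)}{\sqrt{ab}}\left(\frac ab\right)^{it}
\]
satisfy $W_0(t)=Z(t)^2+O(1)$ and
\begin{equation}\label{eq:W}
W(t)=-\int_{-U}^UZ(t+u)Z(t-u)k(t,u)\,du+O(1),
\end{equation}
where $k$ is continuous and $0\leq k(t,u)\ll\kappa(u)$.
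\end{enumerate}
\end{lem}

The sums $W(t)$ and $W_0(t)$ are defined for all $t>0$. They are real, by the symmetry between $a$ and $b$.

\begin{proof}
Writing $m=da$ and $n=db$ with $(a,b)=1$, we have
\[
S(t,Y)=\sideset{}{^*}\sum_{a,b}\frac{(a/b)^{it}}{\sqrt{ab}}\,\psi\left(\log\frac Y{ab}\right),\qquad
\psi(y):=\sum_{d\geq1}\frac1d\,\rho\left(\frac{2\log d-y}{L}\right).
\]
Clearly $\psi\geq0$, and $\psi(y)=0$ for $y\leq-\delta L$. Partial summation with $\sum_{d\leq x}1/d=\log x+O(1)$ gives, uniformly in $y$,
\begin{equation}\label{eq:psi}
\psi(y)=\frac L2\int_{-\infty}^{y/L}\rho(x)\,dx+O(1).
\end{equation}
Termwise differentiation gives $\psi^{(j)}(y)\ll_jL^{1-j}$ for $j\geq1$. Define
\begin{align*}
c(n,t)&:=\psi\left(\log\frac{XT^\delta}{n}\right)+M^2\,\mathbf 1_{n\leq X}\left(\psi\left(\log\frac{\tau T^\delta}n\right)-\psi\left(\log\frac\tau n\right)\right),\\
c_0(n,t)&:=\frac2L\,\mathbf 1_{n\leq X}\int_{-2L}^0\psi\left(y+\log\frac\tau n\right)dy.
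\end{align*}
For $n\leq X$, the first term of $c(n,t)$ is $L/2+O(1)$. The second term is at least $-O(1)$, because the main term in (\ref{eq:psi}) is non-decreasing. Thus $c(n,t)\geq L/3$. The other assertions in (i) and (ii) follow at once from the stated properties of $\psi$.

Now let $T^\delta\leq t\leq T$. If $n>X$, then $\log(\tau T^\delta/n)\leq-\delta L$, so the factors $\mathbf 1_{n\leq X}$ may be dropped. The formula for $W_0$ is then (\ref{eq:afe}). Since $S(t,\tau T^{-2})=0$, we also have
\[
W(t)=S(t,XT^\delta)-S(t,\tau T^{-2})+M^2\big(S(t,\tau T^\delta)-S(t,\tau)\big).
\]
Apply (\ref{eq:conv}) to all four sums, including the one that vanishes. As $M\delta=2$, this gives (\ref{eq:W}) with
\begin{align*}
k(t,u)=\kappa(u)\Big\{&1-\cos\big(u\log(XT^\delta/\tau)\big)\\
&+M^2\big(1-\cos(\delta Lu)\big)-\big(1-\cos(M\delta Lu)\big)\Big\}.
\end{align*}
The inequality $|\sin Mx|\leq M|\sin x|$ shows that the second line is non-negative. Hence $0\leq k(t,u)\leq(2M^2+2)\kappa(u)$.
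\end{proof}

Both theorems will be deduced from the following criterion.

\begin{prop}\label{prop:2}
Let $K\geq0$ be continuous on a closed interval $\I\subset[T^\delta,T]$. Suppose that for some numbers $0<I\leq J$, and uniformly for $|u|\leq U$,
\begin{gather}
\int_\I K(t)\,dt\ll I,\label{eq:h1}\\
\int_\I W(t)K(t)\,dt\gg LJ,\label{eq:h2}\\
\int_\I\big(Z(t+u)^2+Z(t-u)^2\big)K(t)\,dt\ll LJ,\label{eq:h3}
\end{gather}
the integral in (\ref{eq:h2}) being positive. Then there are $t\in\I$ and $u\ll1/L$ such that $Z(t+u)$ and $Z(t-u)$ have opposite signs and both have modulus $\gg\sqrt{LJ/I}$.
\end{prop}
\begin{proof}
Insert (\ref{eq:W}) into (\ref{eq:h2}). The error term contributes $O(I)=o(LJ)$, so
\[
-\int_\I\int_{-U}^UZ(t+u)Z(t-u)k(t,u)K(t)\,du\,dt\geq\eta LJ
\]
for some constant $\eta>0$. By (\ref{eq:h3}) and (\ref{eq:kappa}), the range $A/L<|u|\leq U$ contributes $O(LJ/A)$. Fix $A$ so large that this is at most $\eta LJ/2$ in modulus. We apply the proposition of the introduction with
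\[
E=\I\times[-A/L,A/L],\qquad d\nu=k(t,u)K(t)\,du\,dt.
\]
Here $\mathcal A\geq\eta LJ/2$, $\mathcal B\ll LJ$ and $\nu(E)\ll I$, and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:thm1}
Let $R$, $I$ and $J$ be as in Section~\ref{sec:resonator}. We apply Proposition~\ref{prop:2} with
\[
\I=[2T^\beta,T/2],\qquad K(t)=|R(t)|^2w(t).
\]
Condition (\ref{eq:h1}) holds by the definition of $I$, and $I\leq J$ by Proposition~\ref{prop:1} and (\ref{eq:lambda}).

We first show that the complement of $\I$ is negligible. By Lemma~\ref{lem:W}(i) and (ii), for all $t>0$,
\[
|W(t)|+|W_0(t)|\ll L\sum_{ab\leq T^{1+4\delta}}\frac1{\sqrt{ab}}\ll T^{\half+3\delta}.
\]
Also $\int_0^{T^\delta}w(t)\,dt\ll T^\delta$ and $\int_{T/2}^\infty w(t)\,dt\ll Te^{-L^2/2}$. On $[T^\delta,2T^\beta]$ we have $w\leq1$. There Lemma~\ref{lem:W}(iii) and the classical bound $\int_0^xZ(t)^2dt\ll x\log x$ give
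\[
\int_{T^\delta}^{2T^\beta}\big(|W(t)|+|W_0(t)|\big)\,dt\ll T^\beta L.
\]
Since $\beta\geq\half$, these estimates and Proposition~\ref{prop:1} show that
\begin{equation}\label{eq:outside}
N\int_{(0,\infty)\setminus\I}\big(|W(t)|+|W_0(t)|\big)w(t)\,dt\ll NT^{\beta+4\delta}\leq T^{1-3\delta}=o(I).
\end{equation}

To prove (\ref{eq:h2}), expand the sums and take real parts:
\[
\int_0^\infty W(t)K(t)\,dt=\sideset{}{^*}\sum_{a,b}\sum_{m,n\in\M}\frac{r(m)r(n)}{\sqrt{ab}}\int_0^\infty c(ab,t)w(t)\cos\left(t\log\frac{am}{bn}\right)dt.
\]
If $ab>X$, then $c(ab,t)$ is a non-negative constant, so the inner integral is non-negative. If $ab\leq X$, then Lemma~\ref{lem:polya} applies to $g(\log t)=c(ab,t)-L/5$. In this case the inner integral is at least $(L/5)\,\widehat w(\log(am/bn))$. The whole expression is therefore at least $LJ/5$. Using (\ref{eq:outside}) and $|R(t)|^2\leq N$, we get
\[
\int_\I W(t)K(t)\,dt\geq\frac{LJ}{5}-o(I)\geq\frac{LJ}6.
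\]

To prove (\ref{eq:h3}), let $|u|\leq U$ and put
\begin{equation}\label{eq:Fu}
F_u(t):=|R(t+u)|^2+|R(t-u)|^2=2\sum_{m,n\in\M}r(m)r(n)\cos\left(u\log\frac mn\right)\left(\frac mn\right)^{it}.
\end{equation}
Then $0\leq F_u\leq2N$. Since $\widehat w\geq0$, we also have $\int_0^\infty F_u(t)w(t)\,dt\leq2I$. For $t\in\I$, the points $t\pm u$ lie in $[T^\beta,T]$ and $w(t)\ll w(t\pm u)$. A change of variable, Lemma~\ref{lem:W}(iii) and (\ref{eq:outside}) now give
\begin{align*}
\int_\I\big(Z(t+u)^2+Z(t-u)^2\big)K(t)\,dt&\ll\int_{T^\beta}^TZ(t)^2F_u(t)w(t)\,dt\\
&=\int_0^\infty W_0(t)F_u(t)w(t)\,dt+O(I).
\end{align*}
For $ab\leq X$, Lemma~\ref{lem:polya} applies to both functions $4L\pm c_0(ab,t)$. Hence
\[
\left|\int_0^\infty c_0(ab,t)w(t)\cos(\xi t)\,dt\right|\leq4L\,\widehat w(\xi)\qquad(\xi\in\R).
\]
Expanding $W_0F_u$ and bounding each term in this way, we obtain
\[
\left|\int_0^\infty W_0(t)F_u(t)w(t)\,dt\right|\leq8LJ.
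\]
This proves (\ref{eq:h3}).

Propositions~\ref{prop:2} and~\ref{prop:1}, together with (\ref{eq:lambda}), now provide $t_+,t_-\in[T^\beta,T]$ with $|t_+-t_-|\ll1/L$ and
\[
\min\big(Z^+(t_+),Z^-(t_-)\big)\gg\sqrt{L\lambda}\geq\LL(T)^{\sqrt{2(1-\beta-7\delta)}+o(1)}.
\]
Choosing $M$ large in terms of $\beta$ and $\epsilon$ gives (A) and (B).\qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:thm2}
It suffices to find the two points in $[T/2,T]$ and then replace $T$ by $2T$. We use coefficients of the type introduced by Soundararajan \cite{So}. As in the extremal sets of \cite{dlb}, each prime may occur in either the numerator or the denominator of a fraction. In this section, set
\[
N:=T^{\half-4\delta},\qquad \ell:=\sqrt{\tfrac12(1-\delta)\log N\log_2N}.
\]
Let $P$ be the set of primes in $[\ell^2,\exp((\log\ell)^2)]$. Let $f$ be the multiplicative function supported on square-free products of primes in $P$, with $f(p)=\ell/(\sqrt p\log p)$ for $p\in P$. Then $f(p)=o(1)$ uniformly, and the prime number theorem gives
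\begin{equation}\label{eq:pnt}
\sum_{p\in P}\frac1{p\log p}\sim\frac1{\log_2N}.
\end{equation}
For a positive rational $q=a/b$ in lowest terms, write $\langle q\rangle=ab$ and $r(q)=f(\langle q\rangle)$. Let $\M$ be the set of $q$ with $\langle q\rangle\leq N$, and define
\[
R(t):=\sum_{q\in\M}r(q)q^{-it},\qquad I:=T\sum_{q\in\M}r(q)^2,\qquad J:=T\sum_{q,q'\in\M}\frac{r(q)r(q')}{\sqrt{\langle q/q'\rangle}}.
\]
Clearly $T\leq I\leq J$.

\begin{lem}\label{lem:short}
We have
\[
\frac JI\geq\exp\left(\left(2\sqrt{(1-\delta)(1-8\delta)}+o(1)\right)\sqrt{\frac{\log T}{\log_2T}}\right).
\]
\end{lem}
\begin{proof}
Without the conditions $q,q'\in\M$, the sum in $J$ equals
\[
\Pi:=\prod_{p\in P}\left(1+2f(p)^2+\frac{4f(p)}{\sqrt p}+\frac{2f(p)^2}p\right).
\]
Dividing its terms by $\Pi$ defines a probability distribution on the pairs $(q,q')$. The events $p\mid\langle q\rangle$ are independent, with probabilities at most $2f(p)^2(1+1/p)+2f(p)/\sqrt p$. By (\ref{eq:pnt}), the mean of $\log\langle q\rangle$ is at most
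\[
(2+o(1))\ell^2\sum_{p\in P}\frac1{p\log p}+2\ell\sum_{p\in P}\frac1p=(1-\delta+o(1))\log N.
\]
Since $\log p\leq(\log\ell)^2$ on $P$, the variance is at most $(\log\ell)^2\log N=o((\log N)^2)$. The same holds for $q'$. By Chebyshev's inequality, $q$ and $q'$ both lie in $\M$ with probability $1-o(1)$, so $J\geq T\Pi/2$. As $I\leq T\prod_{p\in P}(1+2f(p)^2)$, we get
\[
\frac JI\geq\half\prod_{p\in P}\left(1+\frac{4f(p)}{\sqrt p\,(1+2f(p)^2)}\right)=\exp\left((4+o(1))\frac{\ell}{\log_2N}\right).
\]
Substituting the values of $\ell$ and $N$ completes the proof.
\end{proof}

Fix smooth functions $\Phi,\Phi_1:\R\to[0,1]$. We require that $\Phi$ be supported in $[0.6,0.9]$ and not identically zero, and that $\Phi_1$ be supported in $[0.5,1]$ and equal to $1$ on $[0.55,0.95]$. We apply Proposition~\ref{prop:2} with
\[
\I=[0.6T,0.9T],\qquad K(t)=|R(t)|^2\Phi(t/T).
\]

Suppose that $q,q'\in\M$ and $ab\leq T^{1+4\delta}$. Then $\langle aq/bq'\rangle\leq abN^2\leq T^{2-4\delta}$. Distinct positive integers $x,y$ satisfy $|\log(x/y)|\gg(xy)^{-1/2}$. Therefore
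\[
aq\neq bq'\quad\text{implies}\quad\left|\log\frac{aq}{bq'}\right|\gg T^{-1+2\delta}.
\]
In this case, repeated integration by parts and Lemma~\ref{lem:W} give
\[
\int_0^\infty c(ab,t)\Phi(t/T)\left(\frac{aq}{bq'}\right)^{it}dt\ll T^{-10}.
\]
The same bound holds with $c_0$ or $1$ in place of $c$, and with $\Phi_1$ in place of $\Phi$. Since $r(q)\leq1$ and $|\M|\leq T$, such terms contribute $O(1)$ in total to each integral below. In the remaining terms $aq=bq'$, so that $ab=\langle q/q'\rangle\leq N^2\leq X$ for coprime $a,b$.

It follows that $\int_\I K(t)\,dt\ll I$. By Lemma~\ref{lem:W}(i), it also follows that
\[
\int_\I W(t)K(t)\,dt\geq\frac{LJ}{3}\int_\R\Phi(x)\,dx+O(1).
\]
Finally, let $|u|\leq U$ and define $F_u$ by (\ref{eq:Fu}) with the present resonator. Then
\begin{align*}
\int_\I\big(Z(t+u)^2+Z(t-u)^2\big)K(t)\,dt&\leq\int_{T/2}^T\big(W_0(t)+O(1)\big)F_u(t)\Phi_1(t/T)\,dt\\
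&\ll LJ+I\ll LJ.
\end{align*}
Thus (\ref{eq:h1}), (\ref{eq:h2}) and (\ref{eq:h3}) hold. Proposition~\ref{prop:2} gives $t_+,t_-\in[T/2,T]$ with $|t_+-t_-|\ll1/L$ and $Z^\pm(t_\pm)\gg\sqrt{LJ/I}$. The theorem follows from Lemma~\ref{lem:short} on choosing $M$ large in terms of $\epsilon$.\qed

\end{document}
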